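\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}_{10}}
\newcommand{\WE}{W_{\mathrm{E}_{10}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Or}{O}
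\DeclareMathOperator{\Fil}{Fil}

\title{Isometries realized by Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martin, Mezzedimi and Veniani asked whether every element of the Weyl group of $\E$ is induced by an automorphism of an Enriques surface in some characteristic and, if not, which elements are. We show that the answer is negative, and we give the classification for all isometries that fix no root. Such an isometry is realizable if and only if it is realizable over $\CC$ or belongs to one of five explicit families, which occur on supersingular Enriques surfaces in characteristic $2$. This covers every isometry whose spectral radius has degree $10$. For instance, the Salem number $1.26123\ldots$ is a spectral radius in the Weyl group, but is not a dynamical degree of any Enriques surface.
\end{abstract}

\maketitle

\section{Introduction}

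\subsection{Realizable isometries}
All surfaces are defined over an algebraically closed field $k$. The numerical lattice $\Num(X)$ of an Enriques surface $X$ is the even unimodular lattice $\E$ of signature $(1,9)$. Automorphisms act on it through the Weyl group $\WE$, which is the group of isometries preserving the positive cone. We call $g\in\WE$ \emph{realizable} if $g=\sigma^*$ for some Enriques surface $X$, some $\sigma\in\Aut(X)$ and some identification $\Num(X)\cong\E$. The spectral radius of $g$ is then the dynamical degree of $\sigma$.

Over $\CC$, the Torelli theorem turns realizability into a condition on lattices, recalled in Proposition~\ref{prop:complex}. Oguiso \cite{Oguiso} saw that this condition constrains $g$ modulo $2$, and so excluded Lehmer's number. Oguiso--Yu \cite{OY} found the smallest dynamical degree greater than $1$ that does occur. Refining \cite{MOR}, Brandhorst--Rams--Shimada \cite[Theorem~1.1]{BRS} proved:
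\begin{equation}\label{eq:BRS}
\parbox{0.85\textwidth}{if $g$ is realizable over $\CC$, its characteristic polynomial is congruent modulo $2$ to a product of powers of the cyclotomic polynomials $\Phi_1,\Phi_3,\Phi_5,\Phi_7,\Phi_9$.}
\end{equation}

Martin--Mezzedimi--Veniani \cite{MMV} discovered that this fails in characteristic $2$, where a unique Enriques surface $X^\dagger$ realizes Lehmer's number. Since no other constraint was visible there, they asked whether all of $\WE$ is realizable, and proposed to classify the realizable elements otherwise \cite[\S1.4]{MMV}.

\subsection{Results}
We determine what positive characteristic adds to the complex case, for all isometries that fix no root. Here a \emph{root} is a vector of square $-2$.

Let $V=\E/2\E$, with the quadratic form $q(x)=x^2/2$. Write $g\mapsto\bar g$ for the reduction map $\WE\to\Or(V)$, which is surjective \cite{BP}. If $q(v)=1$, let $s_v$ be the reflection in $v$. Given a set $\Psi$ of such vectors, the \emph{$\Psi$-mirrors} are the hyperplanes orthogonal to the roots of $\E$ with class in $\Psi$. They cut the positive cone into open \emph{$\Psi$-chambers}.

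Let $V_{2n}$ be the non-split quadratic space of dimension $2n$ over $\F_2$, and fix $0\neq v\in V_2$. Then $\Or(V_2)=\mathfrak S_3$ and $V\cong V_2\oplus V_8\cong V_2^{\,3}\oplus V_4$. We say that $g$ is \emph{of type} I, \dots, V if, after conjugation in $\WE$, it preserves a $\Psi$-chamber and satisfies $\bar g\in G$, where $\Psi$ and $G$ are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
type & $V$ & $\Psi$ & $G$ & cover\\ \hline
I & $V$ & $\emptyset$ & $\Z/31$ & $E_{12}$\\
II & $V_2\oplus V_8$ & $\{v\}$ & $\langle s_v\rangle\times\Z/17$ & $D_{12}$\\
III & $V_2^{\,3}\oplus V_4$ & $\emptyset$ & $\Z/3$ & $3D_4$\\
IV & $V_2^{\,3}\oplus V_4$ & three copies of $v$ & $\langle s_v\rangle\wr\Z/3$ & $3D_4$\\
V & $V_2^{\,3}\oplus V_4$ & three copies of $V_2\setminus0$ & $(\mathfrak S_3\wr\Z/3)\times\Z/5$ & $3D_4$
\end{tabular}
\end{center}

\noindent The group $\Z/3$ permutes the three copies of $V_2$ and fixes $V_4$. The groups $\Z/31$, $\Z/17$, $\Z/5$ are Sylow subgroups of $\Or(V)$, $\Or(V_8)$, $\Or(V_4)$. The next two theorems are proved in Sections~\ref{sec:existence} and~\ref{sec:completeness}.

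\begin{theorem}\label{thm:existence}
Every isometry of type \textup{I--V} is realized on a supersingular Enriques surface in characteristic $2$, whose canonical cover has the singularities in the last column.
\end{theorem}

\begin{theorem}\label{thm:completeness}
Let $X$ be an Enriques surface in any characteristic whose canonical double cover is normal, and let $\sigma\in\Aut(X)$. If $\sigma^*$ is not realizable over $\CC$, then $\operatorname{char}(k)=2$, the surface $X$ is supersingular, and $\sigma^*$ is of type \textup{I--V}.
\end{theorem}

If the canonical cover is not normal, its conductrix is a canonically defined divisor of square $-2$ on $X$ \cite[\S2]{ESB}, so every automorphism fixes a root. This gives our main result.

\begin{theorem}\label{thm:main}
An element of $\WE$ that fixes no root is realizable if and only if it is realizable over $\CC$ or is of type \textup{I--V}.
\end{theorem}

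\begin{remark}
The theorem applies whenever the spectral radius of $g$ has degree $10$. Such a $g$ preserves a $\Psi$-chamber exactly when its axis in hyperbolic space meets no $\Psi$-mirror. The axis is compact modulo $g$, so this is a finite check, as in McMullen's positivity test \cite{McMullen}. For types I and III there is nothing to check.
\end{remark}

The question of \cite{MMV} thus has a negative answer, even for dynamical degrees.

\begin{corollary}\label{cor:salem}
No $g\in\WE$ with $\bar g$ of order $51$ is realizable. Moreover, let $\lambda$ be a Salem number of degree $10$ that is the spectral radius of an element of $\WE$, and let $\bar P$ be its minimal polynomial modulo $2$.
\begin{enumerate}
\item If $\bar P$ is a product of two irreducible quintics, then $\lambda$ is a dynamical degree of an Enriques surface in characteristic $2$, and in no other characteristic.
\item If $\bar P$ is $\Phi_1^2\Phi_{15}$, or is $\Phi_3$ times an irreducible octic, then $\lambda$ is not a dynamical degree of any Enriques surface. An example is the root $1.26123\ldots$ of $x^{10}-x^8-x^5-x^2+1$.
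\end{enumerate}
\end{corollary}

\subsection{Strategy of proof}
An inseparable canonical cover $Y$ with rational double points is resolved by a supersingular K3 surface. By work of Ekedahl--Hyland--Shepherd-Barron \cite{EHS}, Schr\"oer \cite{Schroeer} and Matsumoto \cite{Mat1}, its Enriques quotients form a projective line with finitely many points removed. There are therefore two questions: which isometries act on $Y$, and which automorphisms of $Y$ fix a point that has not been removed. A parity argument shows that the singularities of $Y$ almost determine the order of a non-trivial action on the $2$-form. We then compute the action on the projective line at the singular points. Types II--V survive both tests. For all other survivors we construct a complex Enriques surface with the same isometry.

In odd characteristic we lift the automorphism. The tame case is due to Jang \cite{Jang}. In the wild case, a failure to lift would produce a definite lattice of small determinant with no vector of norm $1$, and we show that there is none.

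The crystalline Torelli theorem is not available in full in characteristic $2$ (see \cite[\S1]{BMS}), so we prove the case we need in Lemma~\ref{lem:torelli}.

\subsection{Further questions}
Our classification does not cover all of $\WE$. An isometry that fixes a root might be realized only on surfaces with non-normal canonical cover, and we do not treat these surfaces.

\begin{question}
Which pairs $(\Psi,G)$ must be added to the table to account for non-normal covers?
\end{question}

\section{Existence}\label{sec:existence}

For a lattice $S$ we write $A_S=S^\vee/S$. Root lattices are negative definite unless stated otherwise.

Let $\tY$ be a supersingular K3 surface in characteristic $p$ and let $S=\Pic(\tY)$. We recall some facts from \cite{Artin}, \cite[\S3]{Ogus} and \cite{RS}. The lattice $S$ is even of signature $(1,21)$, and $A_S\cong(\Z/p)^{2\sigma_0}$ with $1\le\sigma_0\le10$. For $p$ odd, the form on $A_S$ is non-split. For $p=2$, all vectors of $S^\vee$ have integral square, these properties and $\sigma_0$ determine $S$, and every $\sigma_0$ occurs. The group $\Aut(\tY)$ acts faithfully on $S$.

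Identify $A_S$ with $pS^\vee/pS$, and let $\varphi$ be the Frobenius of $S\otimes k$. Then $A_S\otimes k$ has a basis $e_i=\varphi^i(e_0)$, $0\le i<2\sigma_0$, with the following properties. The vectors $e_1,\dots,e_{\sigma_0}$ span the kernel of $c_1\colon S\otimes k\to H^2_{\rm dR}(\tY)$, this kernel is its own orthogonal complement in $A_S\otimes k$, and $c_1(e_0)$ spans $\Fil^2=H^0(\tY,\Omega^2)$. The line $ke_0$ is canonical.

Thus an automorphism that acts on $\Fil^2$ by $\chi$ acts on $e_i$ by $\chi^{p^i}$. In particular its minimal polynomial on $A_S$ is that of $\chi$ over $\F_p$. As $e_0$ and $e_{\sigma_0}$ are not orthogonal, $\chi^{1+p^{\sigma_0}}=1$. So if $p=2$ and $\chi\ne1$ has degree $d$ over $\F_2$, then
\begin{equation}\label{eq:parity}
2\sigma_0 \text{ is an odd multiple of } d,\qquad \chi^{1+2^{d/2}}=1 .
\end{equation}

For the rest of this section, $p=2$. Torelli theorems in this characteristic go back to Rudakov--Shafarevich \cite{RS}. Our proof uses the double planes studied by Shimada \cite{Shimada}.

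\begin{lemma}\label{lem:torelli}
If $\sigma_0\le7$, every isometry $\gamma$ of $S$ that preserves the ample cone and acts trivially on $A_S$ is induced by an automorphism of $\tY$.
\end{lemma}

\begin{proof}
The surface with $\sigma_0=1$ resolves a double plane with nodes over the $21$ points of $\PP^2(\F_4)$ \cite{DK}. Its Picard lattice contains the polarization $h$, the exceptional curves $E_i$, the class $\frac12(h+\sum E_i)$, and $\frac12(h-\sum_{i\in\ell}E_i)$ for each $\F_4$-line $\ell$. Keep only three lines $\ell_1,\ell_2,\ell_3$ forming a triangle. The resulting classes span a sublattice of discriminant $2^{14}$, whose dual has integral squares. Hence $S$ is isometric to an intermediate lattice.

So $S$ contains classes with the same names, the $\pm E_i$ are its only roots orthogonal to $h$, and no isotropic vector has degree $1$. After reflections and a sign change, $h$ is nef and the $E_i$ are curves. Their contraction $Y$ is a double plane with nodes over points $p_1,\dots,p_{21}$. A covering involution would act trivially on $S$, so the cover is inseparable, say $w^2=f(x_0,x_1,x_2)$.

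The $p_i$ form the zero scheme of $df\in H^0(\Omega^1_{\PP^2}(6))$. At most five of them are collinear. The five indexed by each $\ell_a$ are collinear, by Riemann--Roch. Since $\Omega^1_{\PP^2}$ is simple and $H^1(\Omega^1_{\PP^2}(-3))=0$, the Koszul complex shows that the $p_i$ determine $df$ up to a scalar. They therefore determine the double plane.

Let $\mathcal R\subset k^{21}$ be the space of relations among the classes of the $E_i$ in $H^1(\tY,\Omega^1)$. It is the space of residues of the $1$-forms with logarithmic poles along $\sum E_i$. Via the $2$-form, each such form gives a vector field on $Y$. On the smooth locus, $T_Y$ is an extension of $\cO(-3)$ by $\cO(3)\partial_w$, so the vector fields are the $c\,\partial_w$ with $c$ a cubic form. At a node $w^2=xy$, the corresponding $1$-form is a unit times $c\,dx/x$, which is logarithmic. Hence
\[
\mathcal R=\{(u_ic(p_i))_i : \deg c=3\}\quad\text{for some } u_i\in k^\times.
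\]
The elements of $\mathcal R$ vanishing on $\ell_a\cup\ell_b$ come from the cubics containing both lines. So $\mathcal R$ determines, up to a projectivity, the labelled points off any two sides of the triangle. The nine points off the triangle contain a projective frame, so these three pieces fit together uniquely. The vertices are the intersections of the sides. Thus $\mathcal R$ determines the labelled configuration $(p_i)$.

The kernel of $S\otimes k\to H^1(\tY,\Omega^1)$ lies in $A_S\otimes k$, so $\gamma$ preserves it. The double planes defined by $(h,E_i)$ and $(\gamma h,\gamma E_i)$ thus have the same $\mathcal R$. An isomorphism between them that respects the labels induces $\gamma$.
\end{proof}

Next, let $Y$ be a K3 surface with rational double points of the form $w^2=f(x,y)$. We write $D^0_{2n}$ for $f=x^2y+xy^n$ and $E_8^0$ for $f=x^3+y^5$. Locally, $T_Y$ has the basis $\partial_w$, $f_y\partial_x+f_x\partial_y$. If $T_Y$ is free, then $\fg=H^0(Y,T_Y)$ has dimension $2$, and the vector fields vanishing at a singular point $z$ form a line $\fl(z)\subset\fg$. This is Schr\"oer's \emph{canonical line}. An automorphism acting on the $2$-form by $\chi$ acts on $\fg$, by pushforward, with determinant $\chi$.

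\begin{lemma}\label{lem:weights}
Suppose that $T_Y$ is free and that $\tau\in\Aut(Y)$ fixes a point $z$ of type $D_{2n}^0$ or $E_8^0$. Then $\tau$ acts on $\fg/\fl(z)$ by $\chi^{2n-1}$ or $\chi^{15}$, respectively.
\end{lemma}

\begin{proof}
Give $(x,y,w)$ the weights $(2n-2,2,2n-1)$ or $(10,6,15)$. The weight is the order of vanishing along the trivalent exceptional curve, so $\tau$ preserves the weight filtration. Both characters can be read off from the induced automorphism of the associated graded ring $k[x,y,w]/(w^2-f)$. This automorphism scales $w$, the only generator of odd weight.

Comparing coefficients in $f$ shows that it is the action of some $t\in\mathbb G_m$, composed with a substitution that fixes $w$ and $f$ and has Jacobian $1$. The substitution lies in $\mathrm{SL}_2(\F_2)$ for $D_4^0$, is $x\mapsto x+by^{n-1}$ for $n>2$, and is trivial for $E_8^0$. The form $dx\wedge dw/f_y$ has weight $1$, so $\chi=t$. Finally, $\fg/\fl(z)$ is spanned by $\partial_w$.
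\end{proof}

The following computation with local cohomology is in the spirit of \cite{Mat2}.

\begin{lemma}\label{lem:forms}
Suppose that the singularities of $Y$ are $3D_4^0$ or $D_{12}^0$. Then the space $\mathfrak a$ of locally exact $1$-forms on the smooth locus $Y^\circ$ has dimension $2$. For $3D_4^0$, the group $\Aut(Y)$ acts on $\PP(\mathfrak a)$ through its permutations of the singular points. A transposition has one fixed point, and a $3$-cycle has two.
\end{lemma}

\begin{proof}
The sequence $0\to\cO\to F_*\cO\to B^1\to0$ identifies $\mathfrak a$ semilinearly with the kernel of Frobenius on
\[
H^1(Y^\circ,\cO)=\ker\Big(\bigoplus\nolimits_zH^2_z(\cO)\to H^2(Y,\cO)\Big).
\]
At a point $D^0_{4m}$, write a local class as $a+bw$ with $a,b\in H^2_{(x,y)}(k[[x,y]])$. Its square is $a^2+(bx)^2y+(by^m)^2x$. This vanishes if and only if $a=bx=by^m=0$. So the local kernel of Frobenius has dimension $m$ and contains the socle. Since $\omega_Y$ is trivial, duality shows that each socle maps isomorphically to $H^2(Y,\cO)$. Hence $\dim\mathfrak a=3-1$. For $3D_4^0$ we obtain the space of triples in $H^2(Y,\cO)$ with sum zero, and the remaining claims follow.
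\end{proof}

We also need to compare chambers. Let $L=\E(2)$, so that $A_L=V$. Suppose that $L$ is primitive in $S$, with orthogonal complement $M$. Then $S/(L\oplus M)$ is the graph of an isometric embedding $j\colon H\to V$ of a subgroup $H\subset A_M$. Put
\[
\Psi_S=\{j(\bar m): m\in M^\vee,\ m^2=-1,\ \bar m\in H\}.
\]
Let $l+m$ be a root of $S$, with $0\neq l\in L^\vee$ and $m\in M^\vee$, that is orthogonal to a positive vector of $L\otimes\mathbb R$. As $L$ has no roots, $l^2=m^2=-1$. Thus $2l$ is a root of $\E$ with class in $\Psi_S$, and every such root arises in this way. In other words,
\begin{equation}\label{eq:walls}
\parbox{0.85\textwidth}{a positive vector of $L\otimes\mathbb R$ is orthogonal to a root of $S$ outside $M$ if and only if it lies on a $\Psi_S$-mirror.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By \cite[Theorem~3.4]{BMS}, on any Enriques surface the automorphisms and the reflections in $(-2)$-curves generate a group containing $\ker(\WE\to\Or(V))$. The surface $X^\dagger$ of \cite{MMV} has no $(-2)$-curves, and it has an automorphism of order $31$ on $V$. It therefore realizes type~I.

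\emph{The lattice.} For the other types, let $M=D_{12}$ or $3D_4$ as in the table. Identify $A_M$ with the summand $V_2$ or $V_2^{\,3}$ of $V$. For $D_{12}$, let $v$ be the class of the vectors of square $-1$. Let $H=A_M$ for types II and V. For types III and IV, let $H$ consist of the triples whose sum is $0$, respectively lies in $\langle v\rangle$.

Gluing $L$ and $M$ along $H$ gives a supersingular K3 lattice $S$ with $\Psi_S=\Psi$. For types II, III, IV, V it has $\sigma_0=4,4,3,2$. Let $g$ preserve a $\Psi$-chamber $\cC$ and satisfy $\bar g\in G$. The restriction of $\bar g$ to $A_M$ is induced by a diagram automorphism $\theta$ of $M$, and $(g,\theta)$ extends to an isometry $\gamma$ of $S$. For types III and IV we have $(1+\theta)A_M\subset H$, so $\gamma$ is trivial on $A_S$. For types II and V we have $A_S=V_8$ and $V_4$, and $\gamma$ acts through $\Z/17$ and $\Z/5$.

\emph{The K3 surface.} For types III and IV, take any $\tY$ with Picard lattice $S$. For types II and V, take the K3 surfaces and automorphisms
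\begin{align*}
y^2+t^5y&=x^3+tx, & (t,x,y)&\mapsto(\zeta^4t,\zeta^2x,\zeta^3y),\\
y^2&=x^3+t^3x+t^7, & (t,x,y)&\mapsto(\zeta t,\zeta^4x,\zeta y),
\end{align*}
where $\zeta$ has order $17$ and $5$. They act on the $2$-form by $\zeta^3$ and $\zeta^{-1}$.

Suppose that the first surface had finite height. A primitive $17$-th root of unity would be an eigenvalue on the part of slope $>1$ in crystalline cohomology. So would its inverse, because $2^4\equiv-1 \pmod{17}$. By duality, $\Phi_{17}^2$ would divide a characteristic polynomial of degree $22$, which is absurd. The surface is therefore supersingular \cite{Artin}, and $\sigma_0=4$ by \eqref{eq:parity}. The second surface is quasi-elliptic, with a section and fibres $\widetilde E_7$ and $\widetilde E_8$. So it is supersingular with $\sigma_0\le3$, and $\sigma_0=2$ by \eqref{eq:parity}. Conjugating $g$, we may assume that these automorphisms generate the chosen Sylow subgroups of $\Or(A_S)$.

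Reflections in roots act trivially on $A_S$. By \eqref{eq:walls}, we may thus choose the marking so that $\cC$ is the interior of a face of the nef cone, and the simple roots of $M$ are the curves orthogonal to it. Then $\gamma$ preserves the ample cone. It acts on $A_S$ as some automorphism does, so by Lemma~\ref{lem:torelli} it is induced by an automorphism $\tau$. Let $Y$ be the contraction of the curves in $M$. It has $\Pic(Y)=L$ and ample cone $\cC$. As $\tY$ has infinite height, the singularities of $Y$ are $D_{12}^0$ or $3D_4^0$ \cite[Theorem~1.2]{Mat2}.

\emph{The vector fields.} We claim that $\Aut(Y)$ fixes no non-zero nef class. The reflections in the $\Psi$-mirrors permute the chambers transitively. Their image in $\Or(V)$ has order at most $216$, so it is not transitive on the $527$ non-zero singular vectors. Hence the closure of $\cC$ contains at least two primitive isotropic vectors $e$.

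For each of them, the roots orthogonal to $e$ with class in $\Psi$ span a lattice of rank at most $6$ in $e^\perp/e\cong E_8$. Choose $u\ne0$ orthogonal to this lattice. The Eichler transvection given by $e$ and $2u$ is trivial modulo $2$. It fixes all these roots, so it preserves $\cC$. By the previous step it comes from $\Aut(Y)$. The only nef classes it fixes are multiples of $e$, and the claim follows.

Let $\eta_1,\eta_2$ be a basis of $\mathfrak a$. If $\eta_1\wedge\eta_2=0$, then $\eta_1/\eta_2$ defines an invariant pencil, whose moving part contradicts the claim. So $\eta_1\wedge\eta_2$ vanishes nowhere on $Y^\circ$. Thus $T_Y$ is free and $\fg=\mathfrak a^\vee$. As the $\eta_i$ are locally differentials of coordinates, $D^2=0$ for all $D\in\fg$. By \cite[Proposition~3.6]{Mat1}, the quotient $X$ of $Y$ by any line of $\fg$ other than the $\fl(z)$ is a smooth supersingular Enriques surface with canonical cover $Y$. Comparing discriminants gives $\Num(X)(2)=L$.

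\emph{Descent.} It suffices to find such a line that is stable under $\tau$. For $3D_4^0$ we use Lemma~\ref{lem:forms}. If $\tau$ fixes the singular points, every line is stable. Otherwise it permutes them cyclically and has two stable lines. At most one of these is canonical, since the $\fl(z)$ form a single orbit.

For $D_{12}^0$ and $\chi\neq1$, Lemma~\ref{lem:weights} gives the eigenvalues $\chi^{11}$ and $\chi^{-10}$ on $\fg$. They are distinct because $\chi$ has order $17$, so there is a stable line besides $\fl(z)$. If $\chi=1$, then $\bar g\in\langle s_v\rangle$. Take any quotient $X$. Its ample cone is $\cC$, so it has a $(-2)$-curve of class $v$. By \cite{BMS}, $g$ is the product of an automorphism and an element of the Weyl group of $X$. The latter preserves $\cC$ and is therefore trivial.
\end{proof}

\section{Completeness}\label{sec:completeness}

We now prove Theorem~\ref{thm:completeness}. We begin with the complex criterion, which is well known (compare \cite{Namikawa,OY}). Let $N=U(2)\oplus\E$, and write $x\mapsto\bar x$ for the map $N\to N/2N^\vee=V$.

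\begin{proposition}\label{prop:complex}
An element $g\in\WE$ is realizable over $\CC$ if and only if some $h\in\Or(N)$ inducing $\bar g$ has an eigenvector $\omega\in N\otimes\CC$ with $\omega^2=0<\omega\cdot\bar\omega$ such that
\begin{enumerate}
\item $N\cap\omega^\perp$ contains no $x$ with $x^2=-4$ and $\bar x=0$;
\item $g$ preserves a $\Psi$-chamber, where $\Psi$ is the set of classes of the roots of $N\cap\omega^\perp$.
\end{enumerate}
\end{proposition}

\begin{proof}
The K3 lattice is obtained by gluing $\E(2)$ and the anti-invariant lattice $N^\vee(2)$ along $V$. Condition (1) says that $\omega$ is orthogonal to no root of $N^\vee(2)$, that is, $\omega$ is the period of an Enriques surface. As in \eqref{eq:walls}, its ample cone is a $\Psi$-chamber, and every $\Psi$-chamber occurs for a suitable marking. Now apply the Torelli theorem to $(g,h)$.
\end{proof}

We draw two sufficient conditions from this.

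\begin{lemma}\label{lem:weyl}
Let $Q=\bigoplus A_{n_i-1}$ have rank at most $10$, with $\sum n_i\le12$. Let $\psi\colon Q\to V$ be a homomorphism with $q(\psi(x))=x^2/2$. Assume that $[\ker\psi:2Q]\le2$ and that $\ker\psi$ has no vector of square $-4$. Let $\Psi$ be the image of the roots of $Q$. If $\bar g\in\langle s_v:v\in\Psi\rangle$ and $g$ preserves a $\Psi$-chamber, then $g$ is realizable over $\CC$.
\end{lemma}

\begin{proof}
We embed $Q$ primitively in $N$ at every prime. For $\ell$ odd, use $Q\subset\Z^{12}(-1)$, a lattice which is isometric to $N$ over $\Z_\ell$.

For $\ell=2$, if $\ker\psi=2Q$, Hensel's lemma lifts $\psi$ to a primitive embedding into $\E\otimes\Z_2$. Otherwise write $Q\otimes\Z_2=Q_1\oplus\Z_2y$ as a module, with $\psi(y)=0$, and embed $Q_1$ in this way. We have $y\cdot Q_1\subset2\Z_2$ and $y^2\in4\Z_2$. Choose $x\in\E\otimes\Z_2$ such that $2x$ and $y$ have the same products with $Q_1$. Send $y$ to $2x+u$, where $u\in U(2)\otimes\Z_2$ is primitive of square $y^2-4x^2$.

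The signature of $N$ is $(2,10)$. By Hasse--Minkowski and Witt's theorem, these local embeddings come from a primitive embedding of $Q$ into a lattice in the genus of $N$. That lattice is isometric to $N$ \cite[Theorem~3.6.2]{Nikulin}. Since $\Or(N)\to\Or(V)$ is onto, we may assume that the embedding induces $\psi$. Apply Proposition~\ref{prop:complex} with $h$ in the Weyl group of $Q$ and $\omega$ very general in $Q^\perp$.
\end{proof}

Let $B$ be a non-degenerate quadratic space over $\F_2$, let $H\subset B$, and let $j\colon H\to V$ be an isometric embedding with graph $\Lambda\subset V\oplus B$. Both projections of $\Lambda^\perp$ are onto. For $\theta\in\Or(B)$ with $(1+\theta)B\subset H$, put
\[
\theta^j(x)=x+j\big((1+\theta)y\big),\qquad (x,y)\in\Lambda^\perp .
\]
This is well defined because $\theta$ fixes $H^\perp$ pointwise. It is the unique isometry of $V$ such that $(\theta^j,\theta)$ preserves $\Lambda$ and is trivial on $\Lambda^\perp/\Lambda$. Hence $\theta\mapsto\theta^j$ is a homomorphism. The formula shows that $s_v^j=s_{j(v)}$, that $\theta^j$ depends only on the restriction of $j$ to $(1+\theta)B$, and that $\theta^j=\theta\oplus\mathrm{id}$ if $H=B$.

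\begin{lemma}\label{lem:gauss}
Let $B$ be the space of vectors of even weight in $\bigoplus_{i=1}^{12}\F_2\varepsilon_i$ modulo $\sum\varepsilon_i$, with $q$ equal to half the weight. Partition $\{1,\dots,12\}$ into blocks, and let $\Sigma$ be the set of $\varepsilon_a+\varepsilon_b$ with $a\neq b$ in the same block. Let $\theta\in\mathfrak S_{12}$ permute the blocks by an involution without fixed points. Let $j$ be an isometric embedding of $H=\langle\Sigma\rangle+(1+\theta)B$ into $V$. If $\bar g=\theta^j$ and $g$ preserves a $j(\Sigma)$-chamber, then $g$ is realizable over $\CC$.
\end{lemma}

\begin{proof}
After relabelling, $\{1,\dots,6\}$ is a union of blocks and $\theta=w\theta_0$, where $w$ preserves each block and $\theta_0$ exchanges $i$ and $i+6$. Let $Q=A_5\oplus A_5$, with the isometry $J(x,y)=(-y,x)$. Let $Q^+$ be its overlattice of index $2$ obtained by adding a vector with all coordinates $\pm\frac12$. It is odd of determinant $9$.

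Let $J$ act on $\langle3\rangle^2$ by the same formula. The two discriminant groups are Hermitian lines over $\F_9=\F_3[J]$. So $Q^+$ and $\langle3\rangle^2$ glue equivariantly to the odd unimodular lattice of signature $(2,10)$, whose even sublattice is $N$. Thus $J$ acts on $N$ with $J^2=-1$, and $Q\subset N$ is primitive.

The kernel of $Q\to V$ contains $2Q^+$, lies in $Q\cap2Q^\vee$, and consists of vectors of square divisible by $4$. It therefore equals $2Q^+$, and has no vector of square $-4$. We obtain an embedding $j_1$ into $V$ of the hyperplane $H_1\subset B$ of vectors with even weight on each half. We have $H\subset H_1$, and by Witt's theorem we may assume that $j_1$ extends $j$.

The isometries $\bar J$ and $\theta_0^j$ agree on the hyperplane $j_1(H_1)$, so they are equal or differ by a reflection. For both, the image of $1$ plus the isometry is totally singular, so both have Dickson invariant $0$. Hence they are equal. Let $Q_\Sigma\subset Q$ be the primitive root sublattice defined by the blocks. Apply Proposition~\ref{prop:complex} with $h=wJ$ and $\omega$ a very general positive vector in the $\sqrt{-1}$-eigenspace of $J$ on $Q_\Sigma^\perp\otimes\CC$.
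\end{proof}

For odd characteristic we need a fact on small lattices. In the next lemma and proposition, root lattices are positive definite.

\begin{lemma}\label{lem:small}
Let $p$ be odd, and let $F$ be an odd positive definite lattice of rank $n\ge4$ with $A_F\cong(\Z/p)^a$. Then $F$ has a vector of square $1$ in each of the following cases:
\begin{enumerate}
\item $n+2a\le8$, and $p=3$ or $a=0$;
\item $a\geq 1$, $n=12-a(p-1)$, and the form on $A_F$ is not $\langle1/p\rangle^a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We glue $F$ to a lattice $F'$ with the opposite discriminant form. The result will be odd unimodular of rank $r\le11$, hence $\Z^r$ or $E_8\oplus\Z^{r-8}$. As $F=F'^\perp$ is odd, $F'$ contains no characteristic vector. We must show that $F'$ misses a coordinate.

(1) If $a=0$, then $F=\Z^n$. Otherwise take $F'=\langle3\rangle^a$ or $\langle3\rangle^{a-1}\oplus A_2$. Then $r\le8$, and $F'\subset\Z^r$ involves at most $3a\le r$ coordinates. If it involves all of them, then $F'=\langle3\rangle^2$, $r=6$, and the sum of the generators is characteristic.

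(2) Here $p\le7$. The case $(p,a)=(3,4)$ does not occur, since it forces $F=\Z^4(3)$. Take $F'=A_{p-1}^{a-1}\oplus F_p$, where
\[
F_3=\langle3\rangle,\qquad F_5=\begin{pmatrix}2&1\\1&3\end{pmatrix},\qquad F_7=\langle7\rangle .
\]
Then $r=11,10,7$. In $\Z^r$, the lattice $F'$ involves at most $9,9,7$ coordinates. Equality for $p=7$ would make the generator characteristic. In $E_8\oplus\Z^{r-8}$, the vectors of $\Z^{r-8}$ of square $r-8$ are characteristic. So the generator of square $3$ is a root of $E_8$ plus a unit vector, and all generators of square $2$ lie in $E_8$. Only one coordinate is involved.
\end{proof}

\begin{proposition}\label{prop:etale}
If the canonical cover $Y$ of $X$ is \'etale, then $\sigma^*$ is realizable over $\CC$ for every $\sigma\in\Aut(X)$.
\end{proposition}

\begin{proof}
Characteristic $0$ is clear. In characteristic $2$, the pair $(X,\sigma)$ has a canonical lift, as explained in \cite[\S3]{MMV}. So let $p$ be odd. By specialization we may assume $k=\overline{\F}_p$.

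Let $\tau$ lift $\sigma$ to $Y$, and let $\cH$ be the anti-invariant part of $H^2_{\rm cris}(Y/W)$. Formal lifts of $Y$ to $W$ correspond to isotropic lines lifting $\Fil^2$. A line bundle lifts if it is orthogonal to the line, and an automorphism lifts if it preserves the line \cite{Ogus,Jang}. It is therefore enough to lift $\Fil^2$ to a $\tau$-stable isotropic line in $\cH$.

By the Tate conjecture \cite{MP}, either $Y$ is supersingular, or
\[
\cH=\cH_{<1}\oplus(\Pic(Y)^-\otimes W)\oplus\cH_{>1}.
\]
In the second case, the outer summands are isotropic, dual to each other and simple as isocrystals, and $\Fil^2\subset\cH_{>1}\otimes k$. By \cite{ES}, $\tau$ has finite order on anti-invariant $\ell$-adic cohomology. Its characteristic polynomial on $\cH$ is the same, so by simplicity it has finite order on $\cH$ too. Let $h$ be a power of $\tau$ generating the Sylow $p$-subgroup of this cyclic group.

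If the height is finite and $h$ is trivial on $\cH_{>1}$, then $\Fil^2$ lifts to an eigenline in $\cH_{>1}$ and we are done. In the remaining cases, the fixed space of $h$ is spanned by divisor classes.

\emph{The fixed lattice.} Since $X$ lifts, the anti-invariant $2$-adic cohomology is $N^\vee(2)\otimes\Z_2$. There is a unique odd unimodular lattice between $N\otimes\Z_2$ and $N^\vee\otimes\Z_2$. Let $I\subset\Pic(Y)^-(-\frac12)$ consist of the classes that lie in it. Then $I$ is positive definite. It has no vector of square $1$, because $\Pic(Y)^-$ has no roots. Put $F=I^h$ and $C=F^\perp\subset I$.

As $h$ has odd order, it is trivial on $N^\vee/N$. So the complement of its $2$-adic fixed lattice is even unimodular, of rank $\dim(1+h)V$. If $h\neq1$, then $p\le11$, so $h$ fixes one of the $527$ non-zero singular vectors of $V$. This rank is thus at most $8$. It follows that $F$ is odd, of rank $n\geq4$, with $\det F=p^a$ for some $a$.

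Let $\kappa$ be the number of irreducible factors other than $\Phi_1$, with multiplicity, in the characteristic polynomial of $h$ on $\cH$. Then $n\le12-\kappa(p-1)$. The $p$-part of $A_I$ is elementary, and $h$ acts trivially on it. Projecting $I^\vee$ to $C^\vee$ gives $(1-h)C^\vee\subset C$ at $p$. So $v_p(\det C)$ is at most the number of factors of $h|_C$. If $h$ has order $p$, the projection to $F^\vee$ is $\frac1p\sum h^i$, and so $F$ is $p$-elementary.

We claim that $a>\kappa-2$. Otherwise, either $a=0$ and $n\le8$, or $\kappa\ge3$. In the latter case $h$ has order $3$ and $n+2a\le8$. Both contradict Lemma~\ref{lem:small}(1).

If the height is finite, then $I$ is unimodular at $p$, and $\cH_{<1}$ and $\cH_{>1}$ each carry at least one of the $\kappa$ factors. So $a=v_p(\det C)\le\kappa-2$. Hence $Y$ is supersingular.

\emph{The supersingular case.} Let $U_C\subset A_I$ be the image of $I^\vee\cap(C\otimes\Q)$, and let $u=\dim U_C$. Then $\det F=p^{2\sigma_0-2u}\det C$. We show that $u<\sigma_0$.

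Suppose not. Since $\det C\equiv\det(1-h^2|_C)=p^\kappa$ modulo squares, the claim forces $a=\kappa\ge1$ and $\det C=p^\kappa$. The form $A_F\oplus A_C$ is Witt equivalent to $A_I$, so it is not split. If $h$ has order $p$, Milgram's formula shows that the even lattice $C$ has the same discriminant form $\langle-1/p\rangle^a$ as $A_{p-1}^a$. This contradicts Lemma~\ref{lem:small}(2).

Otherwise $h$ has order $9$, and $(n,a)=(6,1)$ or $(4,2)$. In the last case $C$ has rank $8$, so $A_C$ is split by Milgram's formula. Then $A_F$ is not split, and so is not cyclic. Both cases contradict Lemma~\ref{lem:small}(1).

The first $\sigma_0$ Frobenius iterates of a non-zero vector in $\langle e_0,\dots,e_{\sigma_0}\rangle$ are linearly independent. So this space meets $U_C\otimes k$ trivially, and $C\otimes k\to H^2_{\rm dR}(Y)/\Fil^2$ is injective. Hence $\cH^h\otimes k=(C\otimes k)^\perp$ contains $\Fil^2$, and its radical does not. The quadric of isotropic lines in $\cH^h$ is thus smooth over $W$ at $\Fil^2$. On it, $\tau$ has order prime to $p$. The fixed scheme is therefore smooth at $\Fil^2$, and has a $W$-point lifting it.
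\end{proof}

From now on $p=2$ and the canonical cover $\pi\colon Y\to X$ is inseparable and normal. We use the following results of \cite{EHS,Schroeer,Mat1}, as stated in \cite[Theorems~1.2 and~1.4, Proposition~3.7, Corollary~3.8]{Mat1}. The sheaf $T_Y$ is free, and $X$ is the quotient of $Y$ by a line $\fl_X\subset\fg$ different from all $\fl(z)$. There are three possibilities for the singularities of $Y$.
\begin{enumerate}
\item[(A)] $12A_1$, $8A_1+D_4^0$, $6A_1+D_6^0$ or $5A_1+E_7^0$. Then $\fg$ is non-abelian, and every line other than $\fl_0=[\fg,\fg]$ generates a $\mu_2$. We have $\fl(z)\ne\fl_0$ if and only if $z$ is a node.
\item[(B)] $3D_4^0$, $D_4^0+D_8^0$, $D_4^0+E_8^0$ or $D_{12}^0$. Then $X$ is supersingular.
\item[(C)] One elliptic point $E_{12}$, with equation $w^2=x^3+y^7$. Then $Y$ is rational and $X$ is supersingular.
\end{enumerate}
Moreover $\Pic(Y)=\pi^*\Pic(X)=L$. Indeed, $H^1(Y,\cO)=0$, so a generator of $\fl_X$ lifts to any line bundle. Adding a constant to the lift makes it a linearization.

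Let $\sigma\in\Aut(X)$ and $g=\sigma^*$. We write $\tau$ for the lift of $\sigma$ to $Y$ and to its minimal resolution $\tY$. It preserves $\fl_X$.

In cases (A) and (B), $\tY$ is a supersingular K3 surface and $L$ is primitive in $S$. We use $M$, $H$, $j$ and $\Psi_S$ as in \eqref{eq:walls}. The lattice $M$ is an overlattice of the exceptional root lattice $R$, with no further roots. Let $\varepsilon_i\in A_R$ be the generator belonging to the node $z_i$.

Let $\delta\in A_R$ be defined by $\delta\cdot x\equiv x^2 \pmod\Z$. In case (B), $\delta=0$. In case (A), it is $\sum\varepsilon_i$, plus the class of square $-1$ of $D_6$ or the non-zero class of $E_7$ when these occur. As $M^\vee$ has integral squares, $\delta\in M/R$. For every $x\in A_R$, the minima of $-y^2$ on the cosets $x$ and $x+\delta$ add up to at most $6$. So $M/R=\langle\delta\rangle$, and we find the following table.
\begin{center}
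\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c||c|c|c}
$R$ & $\dim A_M$ & $Q_M$ & $R$ & $\dim A_M$ & $Q_M$\\ \hline
$12A_1$ & $10$ & $A_{11}$ & $3D_4$ & $6$ & $3A_2$\\
$8A_1+D_4$ & $8$ & $A_7+A_2$ & $D_4+D_8$ & $4$ & $A_2+A_1$\\
$6A_1+D_6$ & $6$ & $A_5+A_1$ & $D_4+E_8$ & $2$ & $A_2$\\
$5A_1+E_7$ & $4$ & $A_4$ & $D_{12}$ & $2$ & $A_1$
\end{tabular}
\end{center}
The column $Q_M$ describes the classes of the vectors of square $-1$ in $M^\vee$. These are the $\varepsilon_a+\varepsilon_b$, three classes for each $D_4$, and one class for each larger $D_n$. They are the images of the roots of $Q_M$ under a homomorphism $Q_M\to A_M$ compatible with $q$. Its kernel is $2Q_M$, except in the first three rows on the left. There it contains one more coset, whose vectors have square at most $-8$.

\begin{lemma}\label{lem:lines}
If $z_a\neq z_b$ are nodes with $\fl(z_a)=\fl(z_b)$, then $\varepsilon_a+\varepsilon_b\in H$.
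\end{lemma}

\begin{proof}
The line $\fl(z_a)$ defines a $\mu_2$-action. Its fixed points are nodes $z_i$, $i\in J$, with $a,b\in J$. At such a node $w^2=xy$, the tangent vector $\partial_w$ is the value of $\fl_0$, so it has odd weight. The tangent quadric is thus of even weight, and its polar form shows that the two other weights agree. They are odd, since the fixed point is isolated.

Blow up these nodes. The exceptional curves $E_i$ are pointwise fixed, so the quotient $Z$ is smooth along their images $C_i$. Elsewhere the action is free, and $Z$ is smooth by the local statement \cite[Proposition~3.6(2)]{Mat1}. For the quotient map $\rho$ we have $\rho^*C_i=2E_i$ and $\rho^*K_Z=-\sum_{J}E_i$. As $b_1(Z)=0$, the surface $Z$ is rational, and $\Pic(Z)$ is unimodular.

Suppose that $\sum_{J'}C_i\sim2\Gamma$ for some $J'\subset J$. Then $\rho^*\Gamma\sim\sum_{J'}E_i$. The unique section of this linearized bundle is homogeneous, so its orders along the $E_i$, $i\in J$, all have the same parity. Hence $J'$ is $\emptyset$ or $J$. By unimodularity, some $\Gamma'\in\Pic(Z)$ has odd degree on $C_a$ and $C_b$, and even degree on the other $C_i$. Its pullback to $\tY$ has class $\varepsilon_a+\varepsilon_b$ in $A_M$.
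\end{proof}

\begin{proposition}\label{prop:rdp}
In case \textup{(A)}, $g$ is realizable over $\CC$. In case \textup{(B)}, it is realizable over $\CC$ or is of type \textup{II--V}.
\end{proposition}

\begin{proof}
Let $\theta$ be the diagram automorphism of $R$ induced by $\tau$, and let $\chi$ be the eigenvalue of $\tau$ on the $2$-form. By \eqref{eq:walls}, $g$ preserves a $\Psi$-chamber for every $\bar g$-stable $\Psi\subset\Psi_S$.

If $R=3D_4$, then $\tau$ induces an even permutation of the singular points. Indeed, a transposition would preserve both $\fl_X$ and the canonical line of the third point, contrary to Lemma~\ref{lem:forms}.

\emph{Suppose that $\chi\ne1$}, of order $m$ and degree $d$. There is an equivariant exact sequence
\[
0\to j(H)^\perp\to A_S\to A_M/H\to0 .
\]
The minimal polynomial of $\tau$ on $A_S$ is irreducible. So $d$ divides both $10-\dim H$ and $\dim A_M-\dim H$. By \eqref{eq:parity}, their sum is an odd multiple of $d$. Hence so is their difference $10-\dim A_M$. This excludes $12A_1$. For $\dim A_M=8,6,4,2$ it leaves
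\[
m=3,\qquad m=5,\qquad m\in\{3,9\},\qquad m=17 .
\]

In the other three cases of (A), the line $\fl_0$ is canonical, so $\fl_X\ne\fl_0$. An automorphism of $\fg$ is trivial on $\fg/\fl_0$. So $\tau$ acts on $\PP(\fg)$ with order $m$ and fixed points $\fl_0$ and $\fl_X$. The canonical lines of the nodes avoid both. Thus $m$ divides the number of nodes, which is $8$, $6$ or $5$. This is false in each case.

For $D_4+D_8$ and $D_4+E_8$, the line $\fl_X$ maps isomorphically to $\fg/\fl(z)$ at both singular points. Lemma~\ref{lem:weights} gives $\chi^3=\chi^7$ and $\chi^3=\chi^{15}$, respectively. Again this contradicts the value of $m$.

There remain $D_{12}$ with $m=17$, and $3D_4$ with $m=5$. The order of $\theta$ is prime to $m$, so $H=A_M$. Thus $V=A_M\oplus A_S$ equivariantly, and $g$ is of type II or V.

\emph{Suppose that $\chi=1$.} Then $\tau$ is trivial on $A_S$, so $(1+\theta)A_M\subset H$ and $\bar g=\theta^j$. Let $Q\subset Q_M$ be spanned by the roots with image in $H$. Since $\sigma_0\ge1$, we have $\dim H\le9$ and $Q\ne A_{11}$. So $Q\to H\to V$ satisfies the hypotheses of Lemma~\ref{lem:weyl}. We are therefore done if
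\begin{equation}\label{eq:weyl}
\theta\text{ acts on }A_M\text{ as a product of reflections in roots of }Q .
\end{equation}
A non-trivial diagram automorphism of a single component $D_n$ acts on $A_M$ as a product of reflections in classes of square $-1$, and these classes lie in the image of $1$ plus that automorphism. This proves \eqref{eq:weyl} whenever $\theta$ preserves every component of $R$.

For $8A_1+D_4$, $6A_1+D_6$ and $5A_1+E_7$, the map $\tau$ is unipotent on $\fg$ and preserves $\fl_0$ and $\fl_X$, so it is trivial on $\fg$. By Lemma~\ref{lem:lines}, its permutation of the nodes is a product of reflections in roots of $Q$. Multiplying $\theta$ by these reflections, we are back in the previous situation.

For $12A_1$, put $a$ and $b$ in the same block if $\varepsilon_a+\varepsilon_b\in H$. Since $(1+\theta)(\varepsilon_a+\varepsilon_b)\in H$ for all $a,b$, the class of $\varepsilon_a+\varepsilon_{\theta(a)}$ modulo $H$ does not depend on $a$. If it is zero, \eqref{eq:weyl} holds. Otherwise $\theta$ permutes the blocks by an involution without fixed points, and Lemma~\ref{lem:gauss} applies.

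The last case is $3D_4$ with $\theta$ permuting the components cyclically. By Witt's theorem, $j$ extends to $A_M=V_2^{\,3}$. So $\bar g=\theta\oplus\mathrm{id}$ on $V_2^{\,3}\oplus V_4$. Up to conjugation, $\theta$ is the cyclic shift composed with $(s,1,1)$ for some $s\in\mathfrak S_3$. Then $\theta^3=(s,s,s)$ and $H\supset(1+\theta^3)A_M$. Hence $g$ is of type III, IV or V according as $s$ has order $1$, $2$ or $3$.
\end{proof}

In the last case we use restriction to the anticanonical curve, as in \cite{MMV}, and a passage to the Jacobian, as in \cite{Martin}.

\begin{proposition}\label{prop:elliptic}
In case \textup{(C)}, $g$ is realizable over $\CC$ or is of type \textup{I}.
\end{proposition}

\begin{proof}
The exceptional curve $E\subset\tY$ is cuspidal, with $E^2=-1$ and $K_{\tY}=-E$. So $E^\perp$ is an even unimodular overlattice of $L$, and $P=E^\perp/L\subset V$ is totally singular of dimension $5$. Since $H^1(E,\cO_E(-nE))=0$ for $n\geq1$, the kernel of the restriction $E^\perp\to\Pic^0(E)\cong k$ is $\Pic(Y)=L$. Thus $P$ embeds in $k$, where $\tau$ acts by a scalar $\alpha$. So $P$ is a vector space over $\F_2(\alpha)$, and $\alpha\in\F_{32}$. If $\alpha\neq1$, then $\bar g$ has ten distinct eigenvalues of order $31$, and $g$ is of type I.

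Let $\alpha=1$. Then $\bar g$ is trivial on $P$ and on $V/P$, so it is given by an alternating tensor in $\bigwedge^2P$. By Witt's theorem, its conjugacy class depends only on the rank of this tensor. Rank $0$ is covered by Lemma~\ref{lem:weyl} with $Q=0$. Rank $4$ is covered by Lemma~\ref{lem:gauss} with blocks of size one. We show that rank $2$ does not occur.

The surface $X$ has no $(-2)$-curve. Indeed, the torsor $\pi$ would be trivial over it, so its pullback would be twice a Weil divisor. This divisor would give a vector of square $-1$ in $E^\perp$. By \cite{BMS}, every element of $\WE$ with reduction $\bar g$ is therefore realized on $X$. In rank $2$, we may thus assume that
\[
g(x)=x+(x\cdot e)u-(x\cdot u)e+2(x\cdot e)e,
\]
where $e$ is the class of a half-fibre, $u\cdot e=0$ and $u^2=-4$.

The fibration $|2e|$ has no reducible fibres, so it is elliptic. Its Jacobian $J$ is a rational elliptic surface without reducible fibres \cite[Chapter~4]{CDL}. Restriction to the generic fibre is an isometry from $e^\perp/e$ to the Mordell--Weil lattice of $J$, up to sign. Both lattices are $E_8$, so it is bijective.

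As $g$ is trivial on $e^\perp/e$, the automorphism of $J$ induced by $\sigma$ preserves every section. It descends to $\PP^2$ and fixes nine points, no three of them collinear, so it is the identity. Hence $\sigma$ is the translation by a section $s$ of $J$. A class $x$ with $x\cdot e=1$ has degree $2$ on the generic fibre, so $g(x)-x$ restricts to $\pm2s$. Then $u$ is divisible by $2$ in $E_8$, which contradicts $u^2=-4$.
\end{proof}

Propositions~\ref{prop:etale}, \ref{prop:rdp} and~\ref{prop:elliptic} prove Theorem~\ref{thm:completeness}, and with it Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:salem}]
An element of order $51$ in $\Or(V)$ has characteristic polynomial $\Phi_3$ times an octic factor of $\Phi_{17}$, so its lifts fix no root. Neither does an isometry whose spectral radius has degree $10$. The polynomials in (2) are excluded over $\CC$ by \eqref{eq:BRS}, and they do not occur in any of the five groups $G$. So Theorem~\ref{thm:main} gives the first assertion and (2).

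In (1), the two quintics are distinct and $\bar g$ has order $31$, so Theorem~\ref{thm:existence} applies. Other characteristics are excluded by Proposition~\ref{prop:etale} and \eqref{eq:BRS}.

Finally, the Salem polynomial $x^{10}-x^8-x^5-x^2+1$ takes the values $\mp1$ at $\pm1$. By Gross--McMullen \cite{GM}, it is the characteristic polynomial of an isometry of $\E$, which lies in $\WE$ because its real eigenvalues are positive. Modulo $2$ it equals
\[
(x^2+x+1)(x^8+x^7+x^6+x^4+x^2+x+1),
\]
and the second factor is an irreducible factor of $\Phi_{17}$.
\end{proof}

\end{document}
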